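\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\dd}{\mathrm{d}}

\title[Functorial semi-norms and products of spheres]{Functorial semi-norms and inflexible manifolds\\ from products of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crowley and L\"oh answered a question of Gromov by showing that a functorial semi-norm on singular homology can be positive and finite on a homology class of a simply connected space. Their proof uses inflexible manifolds obtained by realising elliptic Sullivan algebras.

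We give a short proof that uses differential forms and surgery below the middle dimension, and no rational homotopy theory. It produces simply connected inflexible manifolds in all even dimensions~$\geq 8$, and semi-norms of the required kind in degree~$2$ and in all degrees~$\geq 4$.
\end{abstract}

\maketitle

\section{Introduction}

Measuring the size of homology classes is a classical way to bound mapping degrees. Gromov formalised this in the notion of a \emph{functorial semi-norm}: a choice of semi-norms on the real homology of all spaces that no continuous map can increase~\cite[5.34]{gromov}. The standard example, the $\ell^1$-semi-norm, is zero on simply connected spaces in positive degrees, and Gromov asked whether this is a general phenomenon~\cite[5.35]{gromov}. For semi-norms that may be infinite, the problem reads as follows~\cite[Question~1.1(1)]{cl}:

\begin{question}\label{q:gromov}
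Are $0$ and $\infty$ the only values that a functorial semi-norm in degree~$d>0$ can take on simply connected spaces?
\end{question}

Crowley and L\"oh proved that the answer is negative~\cite[Theorem~1.2]{cl}. Their examples are fundamental classes of closed manifolds, in degree~$64$ and in the positive multiples of $108$, $208$ and~$228$. We give a simpler proof of their theorem, in the following stronger form (Section~\ref{sec:simplyconnected}):

\begin{thm}\label{thm:main}
Let $d=2$ or $d\geq 4$. Then there are a functorial semi-norm~$|\cdot|$ in degree~$d$, a closed simply connected smooth manifold~$M$ and a class $\alpha\in H_d(M;\R)$ with
\[ 0<|\alpha|<\infty. \]
If $d$ is even and $d\geq 8$, we can arrange that $\dim M=d$, that $\alpha$ is the fundamental class of~$M$, and that $|\alpha|=1$.
\end{thm}

No other positive degree is possible (Proposition~\ref{prop:three}). As in the original proof, the heart of the matter is to find manifolds with few self-maps.

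\begin{defi}[Inflexibility~\cite{cl}]
We call an oriented closed connected manifold \emph{inflexible} if $|\deg f|\leq 1$ for each of its continuous self-maps~$f$.
\end{defi}

\begin{thm}\label{thm:inflexible}
In every even dimension $2m\geq 8$ there is an oriented closed simply connected smooth manifold that is inflexible.
\end{thm}

The proof of Theorem~\ref{thm:inflexible} has two steps:
\begin{itemize}
\item \emph{Computing a degree twice.} Four classes of degree~$2$ with vanishing pairwise products give rise to a Massey-type class of degree~$8$. This class is homogeneous of order five, rather than four, in the given classes. Under suitable hypotheses, computing the degree of a self-map with and without it leads to an equation $\kappa^m=\kappa^{m+1}$ (Proposition~\ref{prop:criterion}).
\item \emph{Surgery on products of spheres.} The hypotheses ask that five integrals be non-zero and that there be no extra cohomology in degrees $2$ and~$3$. Five products of spheres supply the integrals, and surgery removes the extra cohomology (Proposition~\ref{prop:existence}).
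\end{itemize}

The first simply connected inflexible manifolds are due to Arkowitz and Lupton~\cite{al}. Further examples were given by Crowley and L\"oh~\cite{cl}, Costoya and Viruel~\cite{cv}, Costoya, M\'endez and Viruel~\cite{cmev}, and Amann~\cite{amann}, who covers all dimensions~$\geq 921$. The smallest dimension we know of in the literature is~$64$. All these constructions start from Sullivan models, as noted in~\cite[Section~1]{cmuv}. In~\cite{cl} one proves that the model is elliptic, finds its fundamental class, computes its intersection form, analyses its endomorphisms and those of its tensor powers, and applies the Barge--Sullivan realisation theorem. We can omit these steps because we prescribe the cohomology of the manifold only up to degree~$3$.

\begin{rem}[Origin of the ingredients]
Tying together classes of equal degree but different weight is the mechanism behind the examples of Arkowitz and Lupton~\cite{al}; for finite complexes it goes back to Mimura and Toda~\cite[Section~4]{mt}. The class of degree~$8$ was introduced by Fern\'andez and Mu\~noz~\cite[Lemma~3.1]{fm} as an obstruction to formality. It is a value of the pentagonal Massey tensor of Nagy and Nordstr\"om, who prove that this tensor is well defined when $H^3=0$ and realise its values on $8$-manifolds by bordism over a Postnikov stage~\cite[Sections~2 and~3]{nn}. Our contribution is to use this class against mapping degrees, together with the construction in Section~\ref{sec:construction}. No result of the papers named in this remark, or of~\cite{cl}, is used in the proofs.
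\end{rem}

We make no claim about the variant of Question~\ref{q:gromov} in which the semi-norm must be finite on all spaces.

\subsection*{Organisation of this paper}
Section~\ref{sec:fsn} attaches a functorial semi-norm to any cohomology class. Section~\ref{sec:criterion} contains the criterion for inflexibility, and Section~\ref{sec:construction} the manifolds that satisfy it. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:simplyconnected}.

\section{Functorial semi-norms}\label{sec:fsn}

Homology and cohomology have real coefficients unless stated otherwise. A semi-norm takes values in~$[0,\infty]$, vanishes at~$0$, is absolutely homogeneous for non-zero scalars and satisfies the triangle inequality.

\begin{defi}[Functorial semi-norm]
A \emph{functorial semi-norm in degree~$d$} assigns to every topological space~$X$ a semi-norm~$|\cdot|$ on~$H_d(X)$ in such a way that $|f_*\alpha|\leq|\alpha|$ for all continuous $f\colon X\to X'$ and all $\alpha\in H_d(X)$.
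\end{defi}

The next construction is a version of the domination semi-norm of Crowley and L\"oh~\cite[Section~7.1]{cl}. Since it is defined on all homology classes at once, no extension theorem is needed.

\begin{prop}[The semi-norm of a cohomology class]\label{prop:seminorm}
Let $Y$ be a non-empty space and let $c\in H^d(Y)$. For a space~$X$ and $\alpha\in H_d(X)$ put
\[ |\alpha|_c:=\sup\bigl\{\,|\langle g^*c,\alpha\rangle| \bigm| g\colon X\to Y \text{ continuous}\,\bigr\}. \]
\begin{enumerate}
\item This defines a functorial semi-norm in degree~$d$.
\item If $c\neq0$ and $c$ has only finitely many pull-backs under self-maps of~$Y$, then $0<|\alpha|_c<\infty$ for some $\alpha\in H_d(Y)$.
\item If $Y$ is an inflexible $d$-manifold and $\langle c,[Y]\rangle=1$, then $|[Y]|_c=1$.
\end{enumerate}
\end{prop}

\begin{proof}
A supremum of absolute values of linear forms is a semi-norm. It is functorial because $\langle g^*c,f_*\alpha\rangle=\langle(g\circ f)^*c,\alpha\rangle$. For~(2), take any~$\alpha$ with $\langle c,\alpha\rangle\neq0$; the supremum is over a finite set containing $|\langle c,\alpha\rangle|$. In~(3), it is the supremum of $|\deg g|$ over all self-maps~$g$ of~$Y$.
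\end{proof}

\section{A criterion for inflexibility}\label{sec:criterion}

From now on manifolds are smooth, and we compute their cohomology with differential forms. Maps between manifolds may be taken smooth after a homotopy.

\subsection{A class of degree eight and weight five}

\begin{defi}[Massey system]
A \emph{Massey system} on a manifold consists of closed $2$-forms $\xi_0,\dots,\xi_3$ and $3$-forms~$u_{ij}$ such that
\[ \dd u_{ij}=\xi_i\xi_j \qquad (0\leq i<j\leq 3). \]
We call $x_i:=[\xi_i]$ the \emph{classes} of the system; they satisfy $x_ix_j=0$ for $i\neq j$. We abbreviate $u_j:=u_{0j}$ and put
\[ \tau:=\xi_1u_2u_3-\xi_2u_1u_3+\xi_3u_1u_2. \]
\end{defi}

The $8$-form $\tau$ is closed, since
\[ \dd\tau=\xi_0\bigl(\xi_1(\xi_2u_3-\xi_3u_2)-\xi_2(\xi_1u_3-\xi_3u_1)+\xi_3(\xi_1u_2-\xi_2u_1)\bigr)=0. \]

\begin{lem}[Independence of choices]\label{lem:cylinder}
Let $M$ be a manifold with $H^3(M)=0$. Any two Massey systems on~$M$ with the same classes are the restrictions to $M\times\{0\}$ and $M\times\{1\}$ of one Massey system on $M\times\R$. In particular, $[\tau]$ depends only on $x_0,\dots,x_3$.
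\end{lem}

\begin{proof}
Call the systems $(\xi_i,u_{ij})$ and $(\xi_i',u_{ij}')$, and let $s$ be the coordinate on~$\R$. Write $\xi_i'=\xi_i+\dd\eta_i$. The closed form $\Xi_i:=\xi_i+\dd(s\eta_i)$ restricts to $\xi_i$ at $s=0$ and to $\xi_i'$ at $s=1$. For $i<j$ we have $x_ix_j=0$, so $\Xi_i\Xi_j=\dd U_{ij}$ for some form~$U_{ij}$.

The $3$-forms $u_{ij}-U_{ij}|_{s=0}$ and $u'_{ij}-U_{ij}|_{s=1}$ on~$M$ are closed, hence equal to $\dd\beta_{ij}$ and $\dd\beta_{ij}'$ for suitable $2$-forms. Adding $\dd\bigl((1-s)\beta_{ij}+s\beta'_{ij}\bigr)$ to~$U_{ij}$ gives the required system. The last claim follows because a closed form on $M\times\R$ has cohomologous restrictions at $s=0$ and $s=1$.
\end{proof}

\subsection{Computing a degree twice}

\begin{prop}[Inflexibility criterion]\label{prop:criterion}
Let $m\geq4$, and let $M$ be an oriented closed connected $2m$-manifold with a Massey system such that
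\begin{enumerate}
\item $x_0,\dots,x_3$ form a basis of~$H^2(M)$, and $H^3(M)=0$;
\item the five classes $x_0^m,\dots,x_3^m$ and $x_1^{m-4}[\tau]$ in $H^{2m}(M)$ are non-zero.
\end{enumerate}
Then $M$ is inflexible.
\end{prop}

\begin{proof}
Let $f\colon M\to M$ have non-zero degree, and write $f^*x_i=\sum_j a_{ij}x_j$. For $i\neq l$ and all~$j$ we have
\[ 0=f^*(x_ix_l)\cdot x_j^{m-2}=a_{ij}a_{lj}\cdot x_j^m, \]
so each column of $(a_{ij})$ has at most one non-zero entry. No row is zero, because $(f^*x_i)^m=\deg f\cdot x_i^m\neq0$. Thus there is exactly one non-zero entry in each row and each column. As $4!=24$, the iterate $g:=f^{24}$ satisfies $g^*x_i=k_ix_i$ for some non-zero real numbers~$k_i$.

The Massey systems $(g^*\xi_i,g^*u_{ij})$ and $(k_i\xi_i,k_ik_ju_{ij})$ have the same classes. Hence Lemma~\ref{lem:cylinder} gives
\[ g^*[\tau]=k_0^2k_1k_2k_3\cdot[\tau]. \]
Applying $g^*$ to the five classes in~(2), we find
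\[ \deg g=k_0^m=k_1^m=k_2^m=k_3^m=k_1^{m-4}\cdot k_0^2k_1k_2k_3. \]
So the~$k_i$ have a common absolute value $\kappa>0$, and $\kappa^m=\kappa^{m+1}$. Therefore $\kappa=1$ and $|\deg f|^{24}=|\deg g|=1$.
\end{proof}

\section{Simply connected inflexible manifolds}\label{sec:construction}

Fix $m\geq4$. We construct a manifold~$B$ with a Massey system that satisfies condition~(1) of the criterion, and map products of spheres into~$B$ to obtain condition~(2). The two are then combined by surgery below the middle dimension, in the following standard form.

\begin{thm}[{\cite[Theorem~1.2]{wall}, \cite[Proposition~4]{kreck}}]\label{thm:surgery}
Let $N$ be an oriented closed stably parallelisable manifold of dimension at least~$8$, not necessarily connected, and let $B$ be a connected finite CW-complex. Then every map $N\to B$ is oriented bordant over~$B$ to a $4$-connected map $M\to B$, where $M$ is an oriented closed manifold.
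\end{thm}

Here, $4$-connected means bijective on~$\pi_i$ for $i\leq3$ and surjective on~$\pi_4$. Such a map induces isomorphisms on~$H^i$ for $i\leq3$.

\subsection{Six sphere bundles}

Let $\omega$ be a closed $2$-form representing a generator of $H^2(\CP^m;\Z)$, and let $L$ be the complex line bundle with $c_1(L)=[\omega]$. Put $P:=(\CP^m)^4$. Let $\omega_i$ and~$L_i$ be the pull-backs of $\omega$ and~$L$ along the four projections, numbered $i=0,\dots,3$.

For $i<j$, let $S_{ij}\to P$ be the unit sphere bundle of $L_i\oplus L_j$. It has fibre~$S^3$ and Euler class $[\omega_i\omega_j]$. Hence $S_{ij}$ carries a $3$-form~$u_{ij}$ that has integral~$\pm1$ over each fibre and whose differential is the pull-back of $\omega_i\omega_j$: take the global angular form~\cite[\S11]{botttu}, adjusted by a sign and by a form on~$P$.

Let $B\to P$ be the fibre product of the six bundles~$S_{ij}$. The pull-backs~$\xi_i$ of the~$\omega_i$ and the pull-backs of the~$u_{ij}$ form a Massey system on the closed manifold~$B$.

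\begin{lem}[Low-degree topology of~$B$]\label{lem:B}
The manifold $B$ is simply connected, the classes $x_0,\dots,x_3$ form a basis of~$H^2(B)$, and $H^3(B)=0$.
\end{lem}

\begin{proof}
The first two claims hold because the fibre $F=(S^3)^6$ of $B\to P$ is $2$-connected. In the Serre exact sequence
\[ 0=H^3(P)\longrightarrow H^3(B)\longrightarrow H^3(F)\longrightarrow H^4(P), \]
the last map is the transgression. It sends the basis $[u_{ij}|_F]$ to the linearly independent classes $[\omega_i\omega_j]$. So $H^3(B)=0$.
\end{proof}

\subsection{Five products of spheres}

Forms on~$B$ and their pull-backs are denoted by the same symbols.

\begin{lem}[The five integrals]\label{lem:N}
There is a disjoint union~$N$ of five oriented $2m$-dimensional products of spheres, with a map $N\to B$, such that
\[ \int_N\xi_i^m=m!\quad(0\leq i\leq3) \qquad\text{and}\qquad \int_N\xi_1^{m-4}\tau=\pm(m-3)!\,. \]
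\end{lem}

\begin{proof}
For $1\leq r\leq m$, choose $h_r\colon(S^2)^r\to\CP^m$ such that $h_r^*[\omega]$ is the sum of the standard generators. This is possible by cellular approximation, as $\CP^\infty$ is a $K(\Z,2)$. The integral of $h_r^*\omega^r$ is~$r!$.

Let $P_i\cong\CP^m$ be the $i$-th coordinate axis of~$P$ through a fixed base point. For $j\neq i$, the bundle~$L_j$ is trivial on~$P_i$ and the form~$\omega_j$ vanishes on~$P_i$. In particular, each of the six sphere bundles has a section over~$P_i$.

For $0\leq i\leq3$, let $N_i:=(S^2)^m$. Map it to~$P_i$ by~$h_m$, and on to~$B$ by these sections. On~$N_i$ we have $\xi_j=0$ for $j\neq i$, and $\xi_i^m$ has integral~$m!$. Moreover, $u_1,u_2,u_3$ are closed on~$N_i$, hence exact because $H^3(N_i)=0$. So $\xi_1^{m-4}\tau$ has integral~$0$ over~$N_i$.

Over~$P_1$ the bundles $S_{02}$ and $S_{03}$ are trivial. Trivialisations of these two and sections of the other four give a map $P_1\times S^3\times S^3\to B$. Composing with $h_{m-3}\times\mathrm{id}$, we obtain
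\[ N_4:=(S^2)^{m-3}\times S^3\times S^3\longrightarrow B. \]
On~$N_4$ we have $\xi_0=\xi_2=\xi_3=0$, and $\xi_1^m=0$ because $\xi_1$ is pulled back from $(S^2)^{m-3}$. The form~$u_2$ is closed on~$N_4$, with integral~$\pm1$ over the first factor~$S^3$ and integral~$0$ over the second. The same holds for~$u_3$ with the factors exchanged. By the K\"unneth theorem,
\[ \int_{N_4}\xi_1^{m-4}\tau=\int_{N_4}\xi_1^{m-3}u_2u_3=\pm(m-3)!\,. \]
Now take $N:=N_0\sqcup\dots\sqcup N_4$.
\end{proof}

\subsection{Surgery}

\begin{prop}[Existence]\label{prop:existence}
There is an oriented closed simply connected $2m$-manifold~$M$ with a Massey system that satisfies the hypotheses of Proposition~\ref{prop:criterion} and has $\int_M\xi_i^m=m!$ for all~$i$.
\end{prop}

\begin{proof}
Products of spheres are stably parallelisable. So, by Theorem~\ref{thm:surgery}, the map $N\to B$ of Lemma~\ref{lem:N} is bordant to a $4$-connected map $M\to B$. Pull the Massey system of~$B$ back to~$M$. By Lemma~\ref{lem:B}, the manifold~$M$ is simply connected and satisfies condition~(1). By Stokes' theorem, the five closed forms in Lemma~\ref{lem:N} have the same integrals over~$M$ as over~$N$. This gives condition~(2).
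\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inflexible}]
Combine Propositions~\ref{prop:existence} and~\ref{prop:criterion}.
\end{proof}

\section{Functorial semi-norms on simply connected spaces}\label{sec:simplyconnected}

\subsection{Fundamental classes}

\begin{proof}[Proof of Theorem~\ref{thm:main} for even $d\geq8$]
Theorem~\ref{thm:inflexible} provides a simply connected inflexible $d$-manifold~$M$. Let $c\in H^d(M)$ be dual to~$[M]$. By Proposition~\ref{prop:seminorm}, the functorial semi-norm~$|\cdot|_c$ takes the value~$1$ on~$[M]$.
\end{proof}

This completes the proof of the theorem of Crowley and L\"oh, including all the degrees they list.

\subsection{The remaining degrees}

The other cases come from classes below the top degree of the same manifolds.

\begin{proof}[Proof of Theorem~\ref{thm:main} in general]
Let $d=2$ or $d\geq4$. Choose an even number $m\geq\max(d,4)$, and let $M$ be as in Proposition~\ref{prop:existence}. For a self-map~$f$ of~$M$, write $f^*x_i=\sum_ja_{ij}x_j$. Integrating $(f^*x_i)^m$ gives
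\[ \sum_j a_{ij}^m=\deg f\in\{-1,0,1\}. \]
If $\deg f=0$, then all $a_{ij}$ vanish, as $m$ is even. Otherwise, each row of~$(a_{ij})$ has a single non-zero entry, by the proof of Proposition~\ref{prop:criterion}, and this entry must be~$\pm1$. So only finitely many tuples $(f^*x_0,\dots,f^*x_3)$ occur.

By Proposition~\ref{prop:seminorm}(2), it now suffices to find a non-zero class $c\in H^d(M)$ such that $f^*c$ is determined by this tuple. For even~$d$, take $c:=x_1^{d/2}$, which is non-zero because $x_1^m\neq0$.

For odd $d\geq5$, consider the closed $5$-forms
\[ \mu:=\xi_1u_2-\xi_2u_1 \qquad\text{and}\qquad \mu':=\xi_1u_3-\xi_3u_1, \]
and take $c:=x_1^{(d-5)/2}[\mu]$. Multiplying out gives $\mu\mu'=\xi_1\tau$. Hence $c$ divides $x_1^{m-5}[\mu][\mu']=x_1^{m-4}[\tau]\neq0$, and so $c\neq0$. The class $f^*c$ is given by the same formula in the Massey system $(f^*\xi_i,f^*u_{ij})$. By Lemma~\ref{lem:cylinder}, it depends only on the classes $f^*x_0,\dots,f^*x_3$.
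\end{proof}

\subsection{Degree three}

Simply connected spaces have no homology in degree~$1$. The only other positive degree missing from Theorem~\ref{thm:main} is a true exception.

\begin{prop}[Finite complexes in degree~$3$]\label{prop:three}
A functorial semi-norm in degree~$3$ takes only the values $0$ and~$\infty$ on simply connected finite CW-complexes.
\end{prop}

\begin{proof}
Let $X$ be such a complex, and let $\alpha\in H_3(X)$ be non-zero with $|\alpha|<\infty$. By a theorem of Serre~\cite[Chapter~V]{serre}, every class in $H^3(X;\Z)$ has a non-zero multiple that is pulled back from~$S^3$. So some map $X\to S^3$ sends $\alpha$ to a non-zero multiple of~$[S^3]$, and $|[S^3]|<\infty$. A self-map of~$S^3$ of degree~$2$ then forces $|[S^3]|=0$. By the Hurewicz theorem, $H_3(X)$ is spanned by images of~$[S^3]$. Thus $|\alpha|=0$.
\end{proof}

\begin{rem}[Non-Hausdorff spaces]
If arbitrary spaces are admitted, then Question~\ref{q:gromov} has a negative answer in every degree $d\geq2$ for a cheap reason. McCord~\cite{mccord} showed that there is a weak homotopy equivalence $S^d\to Y$ with $Y$ a finite topological space. This space is simply connected, has $H^d(Y)\cong\R$, and has only finitely many self-maps, so Proposition~\ref{prop:seminorm}(2) applies. This observation does not address CW-complexes or manifolds, and it plays no part in the proof of Theorem~\ref{thm:main}.
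\end{rem}

\begin{thebibliography}{99}

\bibitem{amann} M.~Amann, \emph{Degrees of self-maps of simply connected manifolds}, Int. Math. Res. Not. 2015, no.~18, 8545--8589.

\bibitem{al} M.~Arkowitz, G.~Lupton, \emph{Rational obstruction theory and rational homotopy sets}, Math. Z. 235 (2000), 525--539.

\bibitem{botttu} R.~Bott, L.\,W.~Tu, \emph{Differential Forms in Algebraic Topology}, Graduate Texts in Mathematics 82, Springer, 1982.

\bibitem{cmev} C.~Costoya, D.~M\'endez, A.~Viruel, \emph{Homotopically rigid Sullivan algebras and their applications}, arXiv:1701.03705.

\bibitem{cmuv} C.~Costoya, V.~Mu\~noz, A.~Viruel, \emph{On strongly inflexible manifolds}, arXiv:2101.01961.

\bibitem{cv} C.~Costoya, A.~Viruel, \emph{Every finite group is the group of self-homotopy equivalences of an elliptic space}, Acta Math. 213 (2014), 49--62.

\bibitem{cl} D.~Crowley, C.~L\"oh, \emph{Functorial seminorms on singular homology and (in)flexible manifolds}, Algebr. Geom. Topol. 15 (2015), 1453--1499.

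\bibitem{fm} M.~Fern\'andez, V.~Mu\~noz, \emph{An $8$-dimensional nonformal, simply connected, symplectic manifold}, Ann. of Math. 167 (2008), 1045--1054.

\bibitem{gromov} M.~Gromov, \emph{Metric Structures for Riemannian and Non-Riemannian Spaces}, Progress in Mathematics 152, Birkh\"auser, 1999.

\bibitem{kreck} M.~Kreck, \emph{Surgery and duality}, Ann. of Math. 149 (1999), 707--754.

\bibitem{mccord} M.\,C.~McCord, \emph{Singular homology groups and homotopy groups of finite topological spaces}, Duke Math. J. 33 (1966), 465--474.

\bibitem{mt} M.~Mimura, H.~Toda, \emph{On $p$-equivalences and $p$-universal spaces}, Comment. Math. Helv. 46 (1971), 87--97.

\bibitem{nn} Cs.~Nagy, J.~Nordstr\"om, \emph{Rational homotopy and simply-connected $8$-manifolds}, arXiv:2105.13660.

\bibitem{serre} J.-P.~Serre, \emph{Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of Math. 58 (1953), 258--294.

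\bibitem{wall} C.\,T.\,C.~Wall, \emph{Surgery on Compact Manifolds}, second edition, Mathematical Surveys and Monographs 69, American Mathematical Society, 1999.

\end{thebibliography}

\end{document}
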